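# Geodesic Drawings: Crossing Minimality, Extendability, and Crossing-Free Spanning Subdrawings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We call a simple drawing *geodesic* if the pieces of its edges can be given lengths that make every edge the unique shortest connection between its end-vertices. We prove that

1. the geodesic drawings are exactly the subdrawings of crossing-minimizing drawings, and they can be recognized in polynomial time,
2. every geodesic drawing of a graph on $n$ vertices extends to a geodesic drawing of $K_n$, and
3. every geodesic drawing of $K_n$ contains a crossing-free Hamiltonian cycle, a crossing-free spanning tree with any prescribed degrees, and, for even $n$, at least as many crossing-free perfect matchings as $n$ points in convex position.

All separable drawings and all twisted drawings are geodesic. It follows that crossing-minimizing drawings need not be separable, which answers a question of Aichholzer, Orthaber, and Vogtenhuber.

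## 1 Introduction

In a *simple drawing* of a graph, any two edges meet at most once, either in a shared end-vertex or in a proper crossing. Every crossing-minimizing drawing is simple [18]. Which other local restrictions does crossing minimality impose? In other words, which simple drawings occur inside a crossing-minimizing drawing of some graph? We give a complete answer.

Aichholzer, Orthaber, and Vogtenhuber [3] suggested a candidate restriction. They call a simple drawing *separable* if each edge $e$ lies on a simple closed curve $\gamma_e$, its *witness*, that contains no further vertices and meets each other edge at most once, in a crossing or an end-vertex. They noticed that separable and crossing-minimizing drawings behave alike, and asked whether every crossing-minimizing drawing is separable [3, Open Problem 1].

The similarity turns out to have a metric cause. The *nodes* of a simple drawing $\mathcal D$ are its vertices and crossings. They cut the edges into *segments*. A *route* for an edge $e=\{u,v\}$ is a path of segments from $u$ to $v$ all of whose inner nodes are crossings. A route other than $e$ itself is a *detour* for $e$. We call $\mathcal D$ **geodesic** if there are positive lengths $\lambda(s)$ on the segments such that

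$$\lambda(e)<\lambda(P)\qquad\text{for every edge $e$ and every detour $P$ for $e$.}$$

Here the length of a path is the sum of the lengths of its segments.

**Extension of Drawings.** Some simple drawings cannot be extended to a simple drawing of the complete graph [13], and deciding whether one given edge can be inserted is NP-complete [4]. Extension is always possible for $x$-monotone drawings [14], separable drawings, and crossing-minimizing drawings [3]. In the last two cases, however, it may be impossible to stay within the class [3].

**Crossing-Free Spanning Subdrawings.** The following two conjectures concern all simple drawings of $K_n$.

**Conjecture 1** (Rafla [16]). *For $n\ge3$, there is a crossing-free Hamiltonian cycle.*

**Conjecture 2** ([2]). *Any two vertices are joined by a crossing-free Hamiltonian path.*

Both have been verified for $n\le10$ [6] and for cylindrical, strongly c-monotone [2], generalized convex [5], and separable drawings [3]. See [1] for bounds on crossing-free paths and matchings in general.

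Stronger statements hold for straight-line drawings. Tamura and Tamura [19] showed that all degrees of a crossing-free spanning tree can be prescribed. García, Noy, and Tejel [11] showed that convex position minimizes the number of crossing-free perfect matchings.

**Shortest Paths and Recognition.** Systems of unique shortest paths in graphs, and their description by linear inequalities, were studied by Bodwin [7] and by Cizma and Linial [9]. Dhar et al. [10] use weighted simple drawings of $K_n$ to test whether a metric is planar. Geodesic drawings apply the same idea to the edges of a given drawing. Recognizing separable drawings of arbitrary graphs is NP-complete [3].

**Our Contribution.** In Section 2 we show that separable drawings and twisted drawings are geodesic. Section 3 contains the main result: a simple drawing is a subdrawing of a crossing-minimizing drawing if and only if it is geodesic (Theorem 8). The question from [3] therefore has a negative answer, but every separable drawing occurs in a crossing-minimizing one (Corollary 9).

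In Section 4 we prove that geodesic drawings can be completed within their class (Theorem 10). This contains both extension theorems of [3]. In Section 5 we carry the results of [19] and [11] over to geodesic drawings (Theorems 11 and 13). In particular, Conjectures 1 and 2 hold for them. We do not prove these conjectures for all simple drawings.

In Section 6 we give a polynomial-time recognition algorithm for arbitrary graphs (Theorem 14) and describe all configurations that crossing minimality forbids (Theorem 15). Open problems follow in Section 7.

## 2 Basic Properties

Graphs are finite and have no loops or multiple edges. Drawings lie on the sphere, all curves are piecewise linear up to a homeomorphism, and no three edges pass through one crossing. We identify drawings that are *strongly isomorphic*, that is, related by a homeomorphism of the sphere. We write $uv$ for the edge $\{u,v\}$.

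A segment of a subdrawing of $\mathcal D$ is a union of segments of $\mathcal D$, and a detour in the subdrawing is also a detour in $\mathcal D$. This gives the following.

**Observation 1.** *Every subdrawing of a geodesic drawing is geodesic.*

For complete graphs, the lengths satisfy the familiar inequality between the diagonals and the sides of a convex quadrilateral.

**Lemma 2.** *If the edges $ab$ and $cd$ cross in a geodesic drawing of $K_n$, then*
$$\max\{\lambda(ac)+\lambda(bd),\ \lambda(ad)+\lambda(bc)\}<\lambda(ab)+\lambda(cd).$$

*Proof.* Let $x$ be the crossing, which is the only common point of the two edges. The path from $a$ to $x$ to $c$ is a detour for $ac$, and the path from $b$ to $x$ to $d$ is a detour for $bd$. Their lengths add up to $\lambda(ab)+\lambda(cd)$. Exchanging $c$ and $d$ gives the other inequality. ∎

Straight-line drawings are geodesic with Euclidean lengths. For separable drawings we measure length by counting crossings with the witnesses, in the way that van Leeuwen and Schoone [15] count crossings with lines.

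**Theorem 3.** *Every separable drawing of any graph is geodesic.*

*Proof.* For each edge $g$, take a thin closed annulus $A_g$ around the witness $\gamma_g$ whose boundary avoids all nodes. Every other edge is disjoint from $\gamma_g$, crosses it once, or meets it only in one end-vertex. We can therefore choose $A_g$ so thin that

* each of its two boundary curves is crossed at most once by each edge, and not at all by $g$, and
* no segment outside $g$ is contained in $A_g$.

Let $\lambda_0(s)$ be the total number of crossings between a segment $s$ and the boundary curves of all these annuli.

Let $P$ be a detour for an edge $e$. If $e$ crosses one of the boundary curves, then that curve separates the end-vertices of $e$, so $P$ crosses it as well. Moreover, $P$ contains a segment outside $e$ and hence leaves $A_e$, whereas $e$ does not. Thus $\lambda_0(P)\ge\lambda_0(e)+1$. The lengths $\lambda(s)=\lambda_0(s)+\varepsilon$ are as required for small $\varepsilon>0$. ∎

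The *twisted drawing* of $K_n$ [12] has vertices $v_1,\dots,v_n$, and its crossing pairs are the edges $v_iv_j$ and $v_kv_l$ with $i<k<l<j$. We use the following realization. Identify the two sides of the strip $[0,1]\times\mathbb R$, and view the resulting cylinder as a sphere without two points. Choose generic numbers $y_1<\dots<y_n$ and put $v_i$ at the point $(0,y_i)=(1,y_i)$. For $i<j$, draw $v_iv_j$ straight from $(0,y_i)$ to $(1,y_j)$.

**Theorem 4.** *The twisted drawing of $K_n$ is geodesic. For $n\ge5$, it is not separable.*

*Proof.* Let $\lambda(s)$ be the vertical extent of $s$ plus $\varepsilon$ times its Euclidean length. Consider a detour $P$ from $v_i$ to $v_j$ with $i<j$.

If $P$ traverses some segment downward, then the vertical extents of its segments add up to more than $y_j-y_i$. Hence $\lambda(P)>\lambda(v_iv_j)$ for small $\varepsilon$. Otherwise $P$ traverses every segment upward and thus to the right. It is then a curve in the strip from $(0,y_i)$ to $(1,y_j)$, and its Euclidean length exceeds that of the straight edge. There are finitely many detours, so one $\varepsilon>0$ serves for all.

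For $n\ge5$, the edge $v_1v_5$ crosses all three edges of the triangle $v_2v_3v_4$. A closed curve containing $v_1v_5$ must meet this triangle a fourth time, so it is not a witness. This obstruction was already noted in [3]. ∎

## 3 Crossing-Minimizing Drawings

We first show that crossing minimality forces a drawing to be geodesic.

**Lemma 5.** *Every crossing-minimizing drawing is geodesic, with length $1$ on every segment.*

*Proof.* Let $e$ be an edge with $k_e$ crossings, and let $P$ be a detour for $e$ with $k$ inner nodes. We have to show that $k_e<k$.

Call an inner node of $P$ a *turn* if $P$ changes from one edge to another there, and let $t$ be the number of turns. Since $P\ne e$, we have $t\ge1$. The turns cut $P$ into $t+1$ parts, each contained in a single edge.

We draw a curve close to $P$ with the same end-vertices. At a turn, the two segments of $P$ are consecutive around the crossing. The curve passes through the corner between them and crosses nothing there. At each of the other $k-t$ inner nodes it crosses one edge. Along each of the $t-1$ parts between two turns it may have to change sides, which costs one crossing. Along the first and the last part we can choose the side freely.

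The curve has at most $(k-t)+(t-1)=k-1$ crossings. Replacing $e$ by it cannot decrease the total number of crossings, so $k_e\le k-1$. ∎

For the converse we work with *weighted graphs*, in which each edge $e$ has a positive integer weight $\mu(e)$. A crossing of $e$ and $f$ costs $\mu(e)\mu(f)$, and a drawing is *optimal* if its total cost is minimum. The following reduction is standard.

**Lemma 6.** *An optimal drawing of a weighted graph is a subdrawing of a crossing-minimizing drawing of an unweighted graph. In particular, it is simple and geodesic.*

*Proof.* Let $m$ be the optimal cost. For each edge $e$, keep $e$ and add $\mu(e)-1$ new paths of length two between its end-vertices. We call these $\mu(e)$ connections the *strands* of $e$. Drawing the new strands closely alongside $e$ gives a drawing of the new graph with exactly $m$ crossings.

Conversely, take a crossing-minimizing drawing of the new graph and select one strand of each edge, uniformly and independently. A crossing between strands of distinct edges $e$ and $f$ survives with probability $1/(\mu(e)\mu(f))$. The expected cost of the selected drawing is therefore at most the number of crossings. Hence the new graph has crossing number $m$.

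The last assertion follows from Lemma 5 and Observation 1. ∎

We now encode lengths in a rigid frame. Heavy frames are a common tool in hardness proofs for crossing numbers; see for example [8].

**Lemma 7.** *Let $\mathcal D$ be a geodesic drawing of a graph $G$. Then $G$ is an induced subgraph of a weighted graph $G^+$ such that every optimal drawing of $G^+$ restricts to $\mathcal D$ on $G$, up to strong isomorphism.*

*Proof.* We thicken $\mathcal D$ to a region $N$ made of closed *pieces*. There is a small disk around every crossing and a thin strip along the remaining part of every segment. Where a segment ends in a vertex, its strip narrows to that point. Where it ends in a crossing, its strip shares an arc with the disk, which we call a *door*. Pieces meet only in doors and in vertices of $G$. Across the middle of each strip we draw one further arc, its *gate*, which the segment crosses once.

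Next we choose a triangulation $T$ of the sphere, with at least four vertices and in general position with respect to $\mathcal D$, such that

* the vertices of $G$ are pairwise non-adjacent vertices of $T$,
* the boundary of every piece consists of edges of $T$, and
* every door and every gate is an edge of $T$.

To obtain $T$, start with the gates and the boundaries of the pieces, and add a small cycle around each vertex of $G$. Subdivide the curves other than doors and gates until they form a plane graph without loops or multiple edges. Then add edges as long as possible.

An edge of $T$ is a *wall* unless its relative interior lies in the interior of $N$. Let $c$ be the number of crossings between $\mathcal D$ and $T$.

The conditions on $\lambda$ are finitely many strict homogeneous linear inequalities. By perturbing and scaling, we may assume that all lengths are integer multiples of $c+1$. Let $\Lambda$ be the total length of all segments and put $L=\Lambda+c+1$. Let $M$ be an integer larger than $L$ and larger than the number $\operatorname{cr}(\mathcal D)$ of crossings in $\mathcal D$. We set $G^+=G\cup T$, with the following weights.

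| Edge | Weight |
|---|---|
| edge of $G$ | $1$ |
| gate of a segment $s$ | $M\lambda(s)$ |
| wall | $ML$ |
| any other edge of $T$ | $M$ |

The drawing $\mathcal D\cup T$ costs at most $M(\Lambda+c)+\operatorname{cr}(\mathcal D)<ML$.

Now consider any optimal drawing of $G^+$. It costs less than $ML<M^2$. Hence no two edges of $T$ cross, and no wall is crossed. Since $T$ is 3-connected, Whitney's theorem lets us assume, after a homeomorphism, that $T$ is drawn in its original position.

Let $e=uv$ be an edge of $G$. It starts in a triangle of $T$ that does not contain $v$, so it has to leave this triangle. As it crosses no wall, it lies in $N$ and moves between pieces only through doors. By Lemma 6 it crosses each door at most once. Thus it traverses every strip that it enters from one end to the other, and crosses the gate of that strip. The corresponding segments form a trail $P_e$ from $u$ to $v$ in $\mathcal D$ whose inner nodes are crossings.

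The trail $P_e$ contains a route for $e$. If $P_e\ne e$, then it contains a detour, or it contains $e$ and a further segment. In both cases $\lambda(P_e)>\lambda(e)$, and therefore $\lambda(P_e)\ge\lambda(e)+c+1$. If this happened for some edge, the crossings with the gates alone would cost at least
$$M\sum_e\lambda(P_e)\ \ge\ M(\Lambda+c+1)=ML,$$
a contradiction.

So every edge runs through the same pieces as in $\mathcal D$. Each strip contains one arc joining its two ends. Each disk contains two arcs joining opposite doors, and these cross exactly once because the drawing is simple. A homeomorphism defined piece by piece maps this drawing of $G$ to $\mathcal D$. ∎

**Theorem 8.** *A simple drawing is a subdrawing of a crossing-minimizing drawing of some graph if and only if it is geodesic.*

*Proof.* Necessity follows from Lemma 5 and Observation 1. Sufficiency follows from Lemmas 7 and 6. ∎

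**Corollary 9.** *Every separable drawing is a subdrawing of a crossing-minimizing drawing, but there are crossing-minimizing drawings that are not separable.*

*Proof.* The first part follows from Theorems 3 and 8. By Theorems 4 and 8, some crossing-minimizing drawing contains the twisted drawing of $K_5$. Subdrawings of separable drawings are separable, so this drawing is not. ∎

## 4 Extendability

A separable drawing need not have a separable completion, and the same is true of crossing-minimizing drawings [3]. Geodesic drawings do not have this defect.

**Theorem 10.** *Every geodesic drawing $\mathcal D$ of a graph $G$ on $n$ vertices can be extended to a geodesic drawing of $K_n$.*

*Proof.* Take $G^+$ from Lemma 7 and let $m$ be its optimal cost. Multiply all weights by an integer $R$, and add every missing edge between vertices of $G$ with weight $1$.

Inserting the new edges in some fixed way into an optimal drawing of $G^+$ gives a drawing of cost $mR^2+O(R)$. For large $R$ this is less than $(m+1)R^2$. Hence every optimal drawing of the new graph restricts to an optimal drawing of $G^+$, and thus to $\mathcal D$ on $G$.

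The subdrawing induced by the vertices of $G$ is a drawing of $K_n$ that extends $\mathcal D$. It is simple and geodesic by Lemma 6 and Observation 1. ∎

In particular, the non-extendable simple drawings of [13] are not geodesic.

## 5 Crossing-Free Spanning Subdrawings

By Lemma 2, the classical exchange arguments for straight-line drawings work in every geodesic drawing of $K_n$. The results of this section thus apply to separable drawings, to twisted drawings, and to every complete subgraph in a crossing-minimizing drawing.

**Theorem 11.** *Let $\mathcal D$ be a geodesic drawing of $K_n$ with vertices $v_1,\dots,v_n$, and let $d_1,\dots,d_n$ be positive integers with sum $2n-2$. Then $\mathcal D$ contains a crossing-free spanning tree in which each $v_i$ has degree $d_i$. If $n\ge3$, then $\mathcal D$ also contains a crossing-free Hamiltonian cycle.*

*Proof.* Spanning trees with these degrees exist, for example by Prüfer's encoding. Take one of minimum total length and suppose that its edges $ab$ and $cd$ cross. Deleting both edges leaves three components. We name the end-vertices so that $b$ and $c$ lie in the same component. Adding $ac$ and $bd$ then gives a spanning tree with the same degrees. It is shorter by Lemma 2, a contradiction.

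Similarly, take a shortest Hamiltonian cycle and suppose that its edges $ab$ and $cd$ cross, where $a,b,c,d$ appear in this cyclic order. Replacing them by $ac$ and $bd$ gives a shorter Hamiltonian cycle. ∎

Prescribing degree $1$ at two vertices and degree $2$ at all others gives a Hamiltonian path between those two vertices.

**Corollary 12.** *Conjectures 1 and 2 hold for all geodesic drawings.*

We now turn from existence to counting. A *crossing-free multigraph* in $\mathcal D$ is a multiset of edges no two of which cross. The next proof uses the straightening relation from the invariant theory of binary forms [17]. Lemma 2 guarantees that the straightening terminates.

**Theorem 13.** *For every degree sequence $d=(d_1,\dots,d_n)$, every geodesic drawing $\mathcal D$ of $K_n$ has at least as many crossing-free multigraphs with degrees $d$ as the convex straight-line drawing of $K_n$. In particular, every geodesic drawing of $K_{2m}$ has at least*
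$$\frac1{m+1}\binom{2m}{m}$$
*crossing-free perfect matchings, and this bound is tight.*

*Proof.* Number the vertices of both drawings $1,\dots,n$, in cyclic order for the convex drawing. For a multiset $H$ of edges put
$$f_H=\prod_{ij\in H,\ i<j}(x_i-x_j)\ \in\ \mathbb Q[x_1,\dots,x_n].$$
Let $V_d$ be the vector space spanned by all $f_H$ for which $H$ has degrees $d$.

We claim that the crossing-free multigraphs of $\mathcal D$ already span $V_d$. If $ab,cd\in H$ cross in $\mathcal D$, then the identity
$$(x_a-x_b)(x_c-x_d)=(x_a-x_c)(x_b-x_d)-(x_a-x_d)(x_b-x_c)$$
gives $f_H=\pm f_{H'}\pm f_{H''}$. Both $H'$ and $H''$ have degrees $d$, and both are shorter than $H$ by Lemma 2. Only finitely many multigraphs have degrees $d$, so the claim follows by induction on the total length. Thus $\mathcal D$ has at least $\dim V_d$ crossing-free multigraphs with degrees $d$.

Now let $H$ have degrees $d$ and be crossing-free in the convex drawing. In the lexicographic order with $x_1>\dots>x_n$, the leading monomial of $f_H$ is $\prod_i x_i^{r_i}$, where $r_i$ counts the edges from $i$ to larger vertices. These numbers determine $H$. Indeed, when we scan the vertices in increasing order, vertex $i$ must close the $d_i-r_i$ most recently opened edges that are still open, and then it opens $r_i$ new ones.

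The polynomials of these multigraphs therefore have distinct leading monomials and are linearly independent. So the convex drawing has at most $\dim V_d$ crossing-free multigraphs with degrees $d$.

For $n=2m$ and $d=(1,\dots,1)$, the count in the convex drawing is the Catalan number in the statement. ∎

## 6 Recognition

We assume that a drawing is given by its nodes and segments, together with the sequence of segments along each edge. An edge may have exponentially many detours, but node potentials handle all of them at once.

**Theorem 14.** *It can be decided in polynomial time whether a simple drawing of an arbitrary graph is geodesic, and hence whether it occurs in a crossing-minimizing drawing.*

*Proof.* By scaling, the drawing is geodesic if and only if there are lengths $\lambda(s)\ge1$ with $\lambda(P)\ge\lambda(e)+1$ for every edge $e$ and every detour $P$ for $e$. A route for $e$ is a detour exactly if it avoids some segment of $e$.

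For each edge $e=uv$ and each segment $s$ of $e$, introduce a variable $\pi_{e,s}(x)$ for every node $x$ that is $u$, $v$, or a crossing. Require that
$$\pi_{e,s}(u)=0,\qquad \pi_{e,s}(v)\ge\lambda(e)+1,\qquad |\pi_{e,s}(x)-\pi_{e,s}(y)|\le\lambda(s'),$$
where the last condition ranges over all segments $s'\ne s$ that join two such nodes $x$ and $y$.

Summing along a route that avoids $s$ shows that its length is at least $\lambda(e)+1$. Conversely, suppose that all these routes have length at least $\lambda(e)+1$. Then we can take $\pi_{e,s}(x)$ to be the minimum of $\lambda(e)+1$ and the distance from $u$ to $x$ along the permitted segments.

Hence the drawing is geodesic if and only if a linear program of polynomial size is feasible. ∎

Duality gives a combinatorial certificate for the opposite case, as it does for general path systems [7, 9]. A *rerouting* of $\mathcal D$ is a non-empty finite list of pairs $(e_i,P_i)$, with repetitions allowed, such that $P_i$ is a detour for the edge $e_i$ and every segment lies on at most as many of the $P_i$ as of the $e_i$.

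**Theorem 15.** *A simple drawing occurs in no crossing-minimizing drawing if and only if it has a rerouting.*

*Proof.* Let $A$ be the matrix with one column for each segment and one row for each pair $(e,P)$ of an edge and a detour for it. This row is the incidence vector of $P$ minus that of $e$. The drawing is geodesic exactly if $A\lambda>0$ for some $\lambda>0$.

By Ville's theorem of the alternative, this fails exactly if $y^{\mathsf T}A\le0$ for some non-zero $y\ge0$. Since $A$ is integral, $y$ can be taken integral, and then it lists the multiplicities of a rerouting. The statement now follows from Theorem 8. ∎

## 7 Conclusion and Open Problems

By Theorem 15, the absence of reroutings is the only restriction that crossing minimality places on subdrawings. For complete graphs, Section 5 uses only the inequality of Lemma 2, which may hold beyond geodesic drawings.

**Open Problem 1.** *Does every simple drawing of $K_n$ have edge lengths that satisfy the inequality of Lemma 2 at every crossing?*

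A positive answer would extend Theorems 11 and 13 to all simple drawings.

In a separable drawing of $K_n$, some Hamiltonian cycle lies in a crossing-free subdrawing with $2n-3$ edges [3]. This is conjectured for all simple drawings [5], but our exchange argument does not supply the additional edges.

**Open Problem 2.** *Does every geodesic drawing of $K_n$ contain a crossing-free Hamiltonian subdrawing with $2n-3$ edges?*

Finally, the size of the graph in Theorem 8 depends on the integer lengths used in Lemma 7.

**Open Problem 3.** *Does every geodesic drawing occur in a crossing-minimizing drawing of a graph of polynomial size?*
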